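\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\de{\delta}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\msf{\mathsf}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\sS{\mathscr S}
\newcommand\bchi{\boldsymbol\chi}
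\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A Short Proof of the Moment Asymptotics for the PAM]{A Short Proof of the Moment Asymptotics for the PAM with Asymptotically Singular Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the parabolic Anderson model (PAM) on $\R^d$ whose potential is a white, Riesz, or fractional Gaussian noise mollified at scale $\eps$. Gaudreau Lamarre, Ghosal, and Liao found the asymptotics of all its positive moments when $\eps$ and the time $t$ vary together, in the subcritical, critical, and supercritical regimes. We give a short proof of their theorem in full. It uses no large deviation theory, and it rests on two inequalities that hold for fixed $\eps$ and $t$:

\noindent\textbf{(1)} The logarithm of the $p^{\mathrm{th}}$ moment is at least a deterministic Hartree energy. This takes one integration by parts and Jensen's inequality.

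\noindent\textbf{(2)} The reverse bound holds up to a lower-order term and an arbitrarily small change of the diffusion constant. This comes from the Tsirelson--Vitale inequality for Gaussian suprema.

\noindent The six cases of the theorem then follow by rescaling the Hartree energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the parabolic Anderson model (PAM)
\begin{equation}\label{eq:PAM}
\begin{cases}
\partial_tu_\eps(t,x)=\big(\ka\Delta+\xi_\eps(x)\big)u_\eps(t,x)\\
u_\eps(0,x)=1
\end{cases},\qquad t\geq0,~x\in\R^d,
\end{equation}
where $\ka>0$ and $\xi_\eps$ is a smooth approximation of a singular Gaussian noise. We write $\langle\cdot\rangle$ for the average over the noise. The growth of the moments $\langle u_\eps(t,x)^p\rangle$ is the standard measure of intermittency in this model. Gaudreau Lamarre, Ghosal, and Liao \cite{GGL} determined that growth for every $p>0$. Our aim is to give a simpler proof of their result.

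\subsection{The Noise}

The setting is that of \cite{GGL}.

\begin{assumption}\label{as:noise}
For some $\sigma>0$, the covariance kernel $\ga$ of the centered Gaussian noise $\xi$ has one of the following forms:
\begin{enumerate}
\item (\textbf{White}) $\ga=\sigma^2\de_0$. Here we set $\om:=d$.
\item (\textbf{Riesz}) $\ga(x)=\sigma^2|x|^{-\om}$ with $0<\om<d$.
\item (\textbf{Fractional}) $\ga(x)=\sigma^2\prod_{i=1}^d|x_i|^{-\om_i}$ with $0<\om_i<1$. Here we set $\om:=\sum_i\om_i$.
\end{enumerate}
\end{assumption}

\begin{definition}
Let $p_\eps$ be the centered Gaussian density on $\R^d$ with covariance $\eps^2I$. The potential in \eqref{eq:PAM} is $\xi_\eps:=\xi*p_{\eps/\sqrt2}$. It is a smooth stationary Gaussian field with covariance $\ga_\eps:=\ga*p_\eps$. We also put $\ga_0:=\ga$.
\end{definition}

The noise is called subcritical, critical, or supercritical according as $\om<2$, $\om=2$, or $\om>2$.

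\subsection{Moments of the PAM - Earlier Proofs}

\subsubsection{Regular Noise}
For fixed $\eps$ and $t\to\infty$, the leading term of $\log\langle u_\eps(t,x)^p\rangle$ is due to Carmona and Molchanov \cite{CM} ($p\in\mathbb N$), and the second term to G\"artner and K\"onig \cite{GK} ($p\geq1$). The latter proof has three main parts: the large deviation principle for Brownian occupation measures in a small box, a comparison of a large box with many small ones, and eigenfunction expansions that relate the $p^{\mathrm{th}}$ moment to the first.

\subsubsection{Singular Noise}
For $\eps=0$ and $\om<2$, the precise asymptotics were found by Mansmann \cite{Mansmann} for white noise and $p=1$. For the other two noises, see Chen, Hu, Song, and Song \cite{CHSS}, who treat $p=1$ and $p\geq2$.

\subsubsection{Asymptotically Singular Noise}
The theorem of \cite{GGL} interpolates between these results and covers all $p>0$ and all $\om$. Its proof \cite[Sections 4--6]{GGL} is the only one we know of. It adapts the three parts of \cite{GK}, quoting several estimates from there. It adds truncation and H\"older arguments on an initial time interval, which depend on the regime and on $p$. In the most singular subcritical case, it takes the precise first moment asymptotics for $\eps=0$ as an input.

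\subsection{Outline of Results}

We compare $\log\langle u_\eps(t,x)^p\rangle$ directly with a variational problem, before taking any limit (\textbf{Theorem \ref{thm:bounds}}). The result of \cite{GGL} (\textbf{Theorem \ref{thm:main}}) then reduces to a deterministic rescaling (\textbf{Proposition \ref{prop:var}}). None of the ingredients listed above is needed. Beyond textbook facts, such as the Feynman--Kac and Rayleigh--Ritz formulas and Rellich's theorem, we quote only the Pr\'ekopa--Leindler inequality.

\subsection{Discussion}

The individual tools are known, and we record where they come from. The variational problem is the one given by the optimal fluctuation principle for random Schr\"odinger operators; see \cite{LMW}. Our lower bound is an analogue of Pastur's Jensen-type bound for the Laplace transform of the density of states \cite[Section 9]{PF}. It uses the logarithmic inequality behind the Donsker--Varadhan rate function \cite{DV}.

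In the upper bound, the restriction to a large box is standard (e.g., \cite{GK}). Chen \cite{Chen} treated the principal eigenvalue as a Gaussian supremum in his work on almost-sure asymptotics. Gaussian concentration was also used by Castell \cite{Castell} for self-intersection local times, and by Kim, Kim, and Yi \cite{KKY} for the Anderson Hamiltonian with one-dimensional white noise. The inequality we use (Lemma \ref{lem:TV}) is due to Tsirelson \cite{Tsirelson} and Vitale \cite{Vitale}. Its non-centered form is a special case of the infimum convolution inequality of Bobkov and G\"otze \cite{BG}, and the proof we include is the known one of \cite{Maurey,BL}; see also \cite{Vitale2}. Trading the order of a moment for the strength of the noise is in the spirit of L\^e \cite{Le}.

Our contribution is the combination that gives Theorem \ref{thm:bounds}. Its key step is the splitting \eqref{eq:split}, after which only crude estimates are required. We do not revisit the separate study of Hartree ground states in \cite{GGL}, on which the moment asymptotics do not depend.

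\subsection{Organization of this Paper}

Section \ref{sec:results} states the results and deduces Theorem \ref{thm:main} from the other two. Section \ref{sec:notation} fixes notation. Theorem \ref{thm:bounds} is proved in Sections \ref{sec:lower} and \ref{sec:upper}, and Proposition \ref{prop:var} in Section \ref{sec:var}.

\section{Main Results}\label{sec:results}

Assumption \ref{as:noise} is in force from now on. Let $\cF:=\{f\in H^1(\R^d):\|f\|_2=1\}$, and for $f\in\cF$ and $\eps\geq0$ put
\[
\sS(f):=\ka\|\nabla f\|_2^2,\qquad
\cJ_\eps(f):=\frac12\iint f(x)^2\ga_\eps(x-y)f(y)^2\dd x\dd y.
\]
Let $\Sigma$ be minus the Hessian of $\ga_1$ at the origin, and put
\[
\mathcal Q(f):=\frac14\iint f(x)^2\,(x-y)^\top\Sigma(x-y)\,f(y)^2\dd x\dd y.
\]

\subsection{Main Results Part 1 - Moment Asymptotics}

\begin{assumption}\label{as:cases}
The functions $\msf e=\msf e(\msf m)$ and $\msf t=\msf t(\msf m)$ of a parameter $\msf m\geq0$ satisfy $0<\msf e\leq1$ and $\inf\msf t>0$. As $\msf m\to\infty$, one of the following holds:
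\begin{itemize}
\item Sub-1: $\om<2$, $\msf t\to\infty$, and $\msf e\,\msf t^{1/(2-\om)}\to\infty$.
\item Sub-2: $\om<2$, $\msf t\to\infty$, and $\msf e\,\msf t^{1/(2-\om)}\to\mathfrak c\in(0,\infty)$.
\item Sub-3: $\om<2$, $\msf t\to\infty$, and $\msf e\,\msf t^{1/(2-\om)}\to0$.
\item Crt-1: $\om=2$ and $\msf t\to\infty$.
\item Crt-2: $\om=2$, $\msf e\to0$, and $\msf t\to t_\infty\in(0,\infty)$.
\item Sup: $\om>2$, and $\msf e\to0$ or $\msf t\to\infty$.
\end{itemize}
\end{assumption}

\begin{definition}\label{def:table}
Given $p>0$, let $\msf T:=p\msf t$, and define $H$, $\beta$, and $\cK$ by
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c||c|c|c}
Case&$H$&$\beta$&$\cK$\\\hline\hline
Sub-1, Crt-1, Sup&$\frac12\ga_1(0)\,\msf e^{-\om}\msf T^2$&$\msf e^{-(2+\om)/2}\msf T^{3/2}$&$\mathcal Q$\\
Sub-2&$0$&$\msf T^{(4-\om)/(2-\om)}$&$-\cJ_{p^{1/(2-\om)}\mathfrak c}$\\
Sub-3&$0$&$\msf T^{(4-\om)/(2-\om)}$&$-\cJ_0$\\
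Crt-2&$0$&$\msf e^{-2}\msf T$&$-pt_\infty\cJ_1$
\end{tabular}
\end{center}
For $a>0$, let $\bchi(a):=\inf_{f\in\cF}\big(a\sS(f)+\cK(f)\big)$.
\end{definition}

In the notation of \cite{GGL}, the values of $\bchi(1)$ in the four rows are $\chi$, $-\mathbf M_{\mathfrak c,p}$, $-\mathbf M$, and $-\mathbf M^{\mathrm{crt}}_{t_\infty,p}$. The following is \cite[Theorem 3.4]{GGL}, which comprises the three main theorems of that paper.

\begin{theorem}[\cite{GGL}]\label{thm:main}
Under Assumption \ref{as:cases}, for all $p>0$ and $x\in\R^d$,
\[
\lim_{\msf m\to\infty}\frac{\log\langle u_{\msf e}(\msf t,x)^p\rangle-H}{\beta}=-\bchi(1).
\]
\end{theorem}

\subsection{Main Results Part 2 - Bounds for Fixed Parameters}

\begin{definition}\label{def:La}
For $a,\eps,T>0$, define the Hartree energy
\[
\La^a_\eps(T):=\sup_{f\in\cF}\big(T^2\cJ_\eps(f)-aT\sS(f)\big).
\]
Define also a unit of time $s$ and an exponent $b\geq2$ by
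\[
(s,b):=\Big(1,\frac{4-\om}{2-\om}\Big)\quad\text{if }\om<2,
\qquad\quad
(s,b):=\big(\eps^{\om/2},2\big)\quad\text{if }\om\geq2.
\]
\end{definition}

We have $0\leq\La^a_\eps(T)<\infty$, because $\cJ_\eps$ is nonnegative and bounded and $\inf_{\cF}\sS=0$.

\begin{theorem}\label{thm:bounds}
For all $p,\eps,t>0$ and $x\in\R^d$,
\begin{equation}\label{eq:lower}
\log\langle u_\eps(t,x)^p\rangle\geq\La^1_\eps(pt).
\end{equation}
If moreover $0<\de<1$ and $n:=t/s\geq2$, then
\begin{equation}\label{eq:upper}
\log\langle u_\eps(t,x)^p\rangle\leq\La^{1-\de}_\eps(pt)+Cn\log n,
\end{equation}
where $C$ depends only on $d,\ka,\ga,p$, and $\de$.
\end{theorem}

\begin{proposition}\label{prop:var}
Under Assumption \ref{as:cases}, for all $p,a>0$, the constant $\bchi(a)$ is finite and
\[
\lim_{\msf m\to\infty}\frac{\La^a_{\msf e}(\msf T)-H}{\beta}=-\bchi(a).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

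We use Theorem \ref{thm:bounds} with $(\eps,t)=(\msf e,\msf t)$. First we check that $n\to\infty$ and $n\log n=o(\beta)$. If $\om<2$, then $n=\msf t\to\infty$ and $n^{3/2}=O(\beta)$. If $\om\geq2$, then $n=\msf t\,\msf e^{-\om/2}\to\infty$, and $\beta$ is of the same order as $nq$ with $q:=\msf t^{1/2}/\msf e$ (in case Crt-2, because $\msf t\to t_\infty$). Since $\msf e\leq1$ and $\inf\msf t>0$, we have $n=O(q^\om)$, and so $n^{1+1/\om}=O(\beta)$.

By Theorem \ref{thm:bounds} and Proposition \ref{prop:var}, every limit point of the quotient in Theorem \ref{thm:main} therefore lies in $[-\bchi(1),-\bchi(1-\de)]$, for each $0<\de<1$. The function $\bchi$ is finite on $(0,\infty)$ and is an infimum of affine functions. Hence it is concave and continuous, and we conclude by letting $\de\to0$.\qed

\section{Notations and Heuristics}\label{sec:notation}

From here on, $C$ denotes a positive constant that may change from line to line. It never depends on $\eps$, $t$, or $x$. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $Q_r:=(-r,r)^d$.

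\subsection{Covariance and Semigroup Notations}

For $\eps>0$, the kernel $\ga_\eps$ is nonnegative and
\begin{equation}\label{eq:fourier}
\ga_\eps(x)=\eps^{-\om}\ga_1(x/\eps)=\int\cos(k\cdot x)\,\e^{-\eps^2|k|^2/2}\rho(k)\dd k.
\end{equation}
For the three noises, the spectral density $\rho$ is a positive multiple of $1$, $|k|^{\om-d}$, and $\prod_i|k_i|^{\om_i-1}$, respectively. In particular, $\ga_\eps\leq\eps^{-\om}\ga_1(0)$.

Under $\mathbb P_x$, let $W$ be a Brownian motion with generator $\ka\Delta$, started at $x$ and independent of $\xi$. For a smooth potential $V$ of at most linear growth, set
\[
u^V(t,x):=\E_x\Big[\e^{\int_0^tV(W_r)\dd r}\Big].
\]
Almost surely $\xi_\eps$ is such a potential, and $u_\eps=u^{\xi_\eps}$ by the Feynman--Kac formula. Thus $u_\eps$ is a positive classical solution of \eqref{eq:PAM}, and the law of $u_\eps(t,x)$ does not depend on $x$. For each path of $W$ and each $\theta>0$,
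\begin{equation}\label{eq:gauss}
\Big\langle\e^{\theta\int_0^t\xi_\eps(W_r)\dd r}\Big\rangle=\e^{\theta^2I_t},
\qquad\text{where}\quad I_t:=\int_0^t\!\!\int_r^t\ga_\eps(W_v-W_r)\dd v\dd r.
\end{equation}

\subsection{Heuristic for Theorem \ref{thm:bounds}}

The variable $(\xi_\eps,f^2)$ is centered Gaussian with variance $2\cJ_\eps(f)$. Hence
\[
\e^{\La^1_\eps(T)}=\sup_{f\in\cF}\Big\langle\e^{T((\xi_\eps,f^2)-\sS(f))}\Big\rangle.
\]
On the other hand, $u_\eps(t,x)^p$ should be close to $\e^{pt\la}$, where $\la$ is the principal eigenvalue of $\ka\Delta+\xi_\eps$ in a large box. By the Rayleigh--Ritz formula, $\langle\e^{T\la}\rangle$ is the expression above with the supremum restricted to the box and moved inside the average. The task is thus to exchange a supremum and a Gaussian average. The Tsirelson--Vitale inequality bounds the cost of this exchange in terms of the \emph{mean} of an eigenvalue, which is at most logarithmic in the size of the box.

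\section{Proof of Theorem \ref{thm:bounds} Part 1 - Lower Bound}\label{sec:lower}

Let $f\in\cF$ be smooth and compactly supported. The function $w:=\log u_\eps$ vanishes at time zero and solves $\partial_tw=\ka\Delta w+\ka|\nabla w|^2+\xi_\eps$. Integrating by parts and completing the square gives
\[
\partial_t(w,f^2)=\ka\|f\nabla w-\nabla f\|_2^2+(\xi_\eps,f^2)-\sS(f).
\]
Hence $(w(t,\cdot),f^2)\geq t\big((\xi_\eps,f^2)-\sS(f)\big)$. By stationarity and Jensen's inequality for the probability density $f^2$,
\[
\langle u_\eps(t,x)^p\rangle
=\Big\langle\int\e^{pw(t,y)}f(y)^2\dd y\Big\rangle
\geq\Big\langle\e^{pt((\xi_\eps,f^2)-\sS(f))}\Big\rangle
=\e^{(pt)^2\cJ_\eps(f)-pt\sS(f)}.
\]
Such functions $f$ are dense in $\cF$, and $\cJ_\eps$ and $\sS$ are continuous on $H^1(\R^d)$. Taking the supremum over $f$ proves \eqref{eq:lower}.\qed

\section{Proof of Theorem \ref{thm:bounds} Part 2 - Upper Bound}\label{sec:upper}

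\subsection{Outline}

Recall that $n=t/s\geq2$. We work in the single box $Q:=Q_{2R}$, where $R:=s^{1/2}n^b$. The principal Dirichlet eigenvalue of $\ka\Delta+V$ in $Q$ is
\begin{equation}\label{eq:RR}
\la(V)=\sup_{f\in\mathcal D}\big((V,f^2)-\sS(f)\big),
\end{equation}
where $\mathcal D$ is a fixed countable dense subset of $\cF\cap H^1_0(Q)$. We need one general inequality and three crude estimates.

\begin{lemma}[Tsirelson--Vitale]\label{lem:TV}
If $(X_i)$ is a countable family of jointly Gaussian variables, not necessarily centered, then
\[
\log\Big\langle\exp\sup_i\big(X_i-\tfrac12\Var X_i\big)\Big\rangle\leq\Big\langle\sup_iX_i\Big\rangle.
\]
\end{lemma}

\begin{lemma}\label{lem:apriori}
For each $\theta>0$, we have $\langle u^{\theta\xi_\eps}(t,x)\rangle\leq2\e^{C(t/s)^b}$ for all $\eps,t>0$.
\end{lemma}

\begin{lemma}\label{lem:box}
For $0<p\leq1$, we have $\langle u_\eps(t,x)^p\rangle\leq2^d\langle\e^{pt\la(\xi_\eps)}\rangle+C$.
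\end{lemma}

\begin{lemma}\label{lem:mean}
For each $\theta>0$, we have $\langle\la(\theta\xi_\eps)\rangle\leq Cs^{-1}\log n$.
\end{lemma}

We now deduce \eqref{eq:upper}. Suppose first that $0<p\leq1$, and put $T:=pt$. For $f\in\mathcal D$, let
\[
X_f:=T\big((\xi_\eps,f^2)-\de\sS(f)\big).
\]
Then $\frac12\Var X_f=T^2\cJ_\eps(f)$ and $\sup_fX_f=T\de\,\la(\xi_\eps/\de)$. We split
\begin{equation}\label{eq:split}
T\big((\xi_\eps,f^2)-\sS(f)\big)
=\Big(T^2\cJ_\eps(f)-(1-\de)T\sS(f)\Big)+\Big(X_f-\tfrac12\Var X_f\Big).
\end{equation}
The first bracket is at most $\La^{1-\de}_\eps(T)$. So \eqref{eq:RR} and Lemmas \ref{lem:TV} and \ref{lem:mean} give
\[
\log\big\langle\e^{T\la(\xi_\eps)}\big\rangle
\leq\La^{1-\de}_\eps(T)+T\de\,\langle\la(\xi_\eps/\de)\rangle
\leq\La^{1-\de}_\eps(T)+Cn\log n.
\]
Lemma \ref{lem:box} now yields \eqref{eq:upper}; its constants are absorbed because $\La^{1-\de}_\eps(T)\geq0$ and $n\geq2$.

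If $p>1$, then Minkowski's integral inequality and \eqref{eq:gauss} give
\[
\langle u_\eps(t,x)^p\rangle^{1/p}
\leq\E_x\Big[\big\langle\e^{p\int_0^t\xi_\eps(W_r)\dd r}\big\rangle^{1/p}\Big]
=\E_x\big[\e^{pI_t}\big]
=\big\langle u^{\sqrt p\,\xi_\eps}(t,x)\big\rangle.
\]
The noise $\sqrt p\,\xi$ satisfies Assumption \ref{as:noise} with the same $\om$. The bound just proved, applied to its first moment, shows that
\[
\tfrac1p\log\langle u_\eps(t,x)^p\rangle
\leq\sup_{f\in\cF}\big(pt^2\cJ_\eps(f)-(1-\de)t\sS(f)\big)+Cn\log n
=\tfrac1p\La^{1-\de}_\eps(pt)+Cn\log n.
\]
This proves \eqref{eq:upper} for all $p>0$. It remains to prove the four lemmas.

\subsection{Proof of Lemma \ref{lem:TV}}

The Pr\'ekopa--Leindler inequality (see, e.g., \cite{BL}) states the following. If $0<\eta<1$ and $A,B,\psi:\R^N\to[0,\infty)$ are integrable and satisfy
\begin{equation}\label{eq:PL}
A(x)^\eta B(y)^{1-\eta}\leq\psi\big(\eta x+(1-\eta)y\big)\qquad\text{for all }x,y,
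\end{equation}
then $(\int A)^\eta(\int B)^{1-\eta}\leq\int\psi$.

By monotone convergence, we may assume that the family is finite. Write $X_i=a_i+v_i\cdot Z$, where $Z$ has the standard Gaussian density $\psi$ on $\R^N$, and let
\[
F(x):=\max_i\big(a_i+v_i\cdot x-\tfrac12|v_i|^2\big),\qquad G(y):=\max_i(a_i+v_i\cdot y).
\]
Then $F(x)-G(y)\leq\max_i\big(v_i\cdot(x-y)-\frac12|v_i|^2\big)\leq\frac12|x-y|^2$. Moreover,
\[
\psi\big(\eta x+(1-\eta)y\big)=\e^{\eta(1-\eta)|x-y|^2/2}\,\psi(x)^\eta\psi(y)^{1-\eta}.
\]
So \eqref{eq:PL} holds with $A=\e^{(1-\eta)F}\psi$ and $B=\e^{-\eta G}\psi$. Together with Jensen's inequality, this gives
\[
\big\langle\e^{(1-\eta)F(Z)}\big\rangle\leq\big\langle\e^{-\eta G(Z)}\big\rangle^{-(1-\eta)/\eta}\leq\e^{(1-\eta)\langle G(Z)\rangle}.
\]
Let $\eta\to0$ and use Fatou's lemma.\qed

\subsection{Proof of Lemma \ref{lem:apriori}}

By \eqref{eq:gauss}, we must bound $\E_0[\e^{\theta^2I_t}]$. For $\om\geq2$, it suffices to note that $I_t\leq\ga_1(0)\eps^{-\om}t^2=\ga_1(0)(t/s)^2$.

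For $\om<2$, we use Khasminskii's classical argument. Jensen's inequality for the measure $\mathrm dr/t$ on $[0,t]$, the stationarity of Brownian increments, and $\ga_\eps\geq0$ give
\[
\E_0\big[\e^{\theta^2I_t}\big]\leq\E_0\Big[\e^{\theta^2t\int_0^t\ga_\eps(W_v)\dd v}\Big]
=\sum_{j\geq0}(\theta^2t)^j\int_{0<v_1<\dots<v_j<t}\E_0\Big[\prod_{i=1}^j\ga_\eps(W_{v_i})\Big]\dd v.
\]
For every $y$, we have $\E_y[\ga_\eps(W_r)]=\ga_{\sqrt{\eps^2+2\ka r}}(y)\leq Cr^{-\om/2}$. By the Markov property, the last integrand is thus at most $\prod_iC(v_i-v_{i-1})^{-\om/2}$, where $v_0:=0$. For $\mu>0$, insert the factor $\e^{\mu(t-v_j)}\geq1$ and integrate each increment $v_i-v_{i-1}$ over $(0,\infty)$. Since $\om<2$, this yields
\[
\E_0\big[\e^{\theta^2I_t}\big]\leq\e^{\mu t}\sum_{j\geq0}\big(Ct\mu^{\om/2-1}\big)^j.
\]
For $\mu=(2Ct)^{2/(2-\om)}$, the sum equals $2$ and $\mu t$ is a constant multiple of $t^b$.\qed

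\subsection{Proof of Lemma \ref{lem:box}}

Let $\tau$ be the exit time of $W$ from $Q$. Write $u_\eps(t,\cdot)=u_{\mathrm{in}}+u_{\mathrm{out}}$, where the two terms are the contributions of $\{\tau>t\}$ and $\{\tau\leq t\}$ to the Feynman--Kac formula. The first is the Dirichlet semigroup of $\ka\Delta+\xi_\eps$ in $Q$ applied to the constant $1$. Hence
\[
\|u_{\mathrm{in}}\|_{L^2(Q)}^2\leq\e^{2t\la(\xi_\eps)}|Q|=2^d\e^{2t\la(\xi_\eps)}|Q_R|.
\]
For $y\in Q_R$, the reflection principle gives $\mathbb P_y[\tau\leq t]\leq2d\,\e^{-R^2/(4\ka t)}$, and $R^2/t=n^{2b-1}$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:apriori}, and $2b-1>b$,
\[
\langle u_{\mathrm{out}}(y)\rangle^2\leq\langle u^{2\xi_\eps}(t,y)\rangle\,\mathbb P_y[\tau\leq t]
\leq4d\,\e^{Cn^b-n^{2b-1}/(4\ka)}\leq C.
\]
Now average the inequality $u_\eps^p\leq u_{\mathrm{in}}^p+u_{\mathrm{out}}^p$ over $Q_R$. Stationarity and Jensen's inequality give
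\[
\langle u_\eps(t,x)^p\rangle
\leq\Big\langle\Big(\frac1{|Q_R|}\int_{Q_R}u_{\mathrm{in}}^2\Big)^{p/2}\Big\rangle+\sup_{y\in Q_R}\langle u_{\mathrm{out}}(y)\rangle^p
\leq2^d\big\langle\e^{pt\la(\xi_\eps)}\big\rangle+C,
\]
as claimed.\qed

\subsection{Proof of Lemma \ref{lem:mean}}

Let $V:=\theta\xi_\eps$, and let $\varphi$ be an eigenfunction for $\la(V)$ with $\|\varphi\|_2=1$, extended by zero outside $Q$. The density of $W_s$ is at most $(4\pi\ka s)^{-d/2}$. So for $y\in Q$, the Feynman--Kac formula and the Cauchy--Schwarz inequality give
\[
\e^{2s\la(V)}\varphi(y)^2
=\E_y\Big[\e^{\int_0^sV(W_r)\dd r}\varphi(W_s);\ \tau>s\Big]^2
\leq(4\pi\ka s)^{-d/2}\,u^{2V}(s,y).
\]
Integrate over $Q$ and average over the noise. By Jensen's inequality and Lemma \ref{lem:apriori} at time $s$,
\[
\e^{2s\langle\la(V)\rangle}\leq\big\langle\e^{2s\la(V)}\big\rangle\leq Cs^{-d/2}R^d=Cn^{bd}.
\]
Taking logarithms proves the lemma, and with it Theorem \ref{thm:bounds}.\qed

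\section{Variational Problems}\label{sec:var}

In this section we prove Proposition \ref{prop:var}. Let $\alpha:=(\msf T/\beta)^{1/2}$. Replacing $f$ by $\alpha^{-d/2}f(\cdot/\alpha)$ in Definition \ref{def:La} and using the scaling in \eqref{eq:fourier}, we get
\begin{equation}\label{eq:scale}
\frac{\La^a_{\msf e}(\msf T)}{\beta}=\sup_{f\in\cF}\big(\msf T\alpha^{2-\om}\cJ_{\msf e/\alpha}(f)-a\sS(f)\big).
\end{equation}

\subsection{Cases Sub-2 and Crt-2}

In case Sub-2, the first functional in \eqref{eq:scale} is $\cJ_{\msf c}$, where $\msf c:=\msf e\,\msf T^{1/(2-\om)}\to p^{1/(2-\om)}\mathfrak c$. In case Crt-2, it is $\msf T\cJ_1$, where $\msf T\to pt_\infty$. By \eqref{eq:fourier}, the map $\eps\mapsto\ga_\eps$ is continuous from $(0,\infty)$ to $L^\infty$. So in both cases the functional converges uniformly on $\cF$ to the bounded functional $-\cK$, and the claim follows.

\subsection{Case Sub-3}

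Here \eqref{eq:scale} equals $\La^a_{\msf c}(1)$, with the same $\msf c$, and now $\msf c\to0$. For $f\in\cF$ and $\eps>0$, \eqref{eq:fourier} gives
\[
\cJ_\eps(f)=\frac12\int\Big|\int\e^{\mathrm ik\cdot x}f(x)^2\dd x\Big|^2\e^{-\eps^2|k|^2/2}\rho(k)\dd k,
\]
which increases as $\eps\downarrow0$. Its limit is $\cJ_0(f)$. For white noise, this holds because $d=1$ and so $f^2\in L^2$. For the other two noises, $\ga_\eps\to\ga$ almost everywhere, and the elementary bound $\ga_1\leq C\ga$ rescales to $\ga_\eps\leq C\ga$. So dominated convergence applies if $\cJ_0(f)<\infty$, and Fatou's lemma otherwise.

Exchanging two suprema, we obtain $\La^a_{\msf c}(1)\to\sup_{\eps>0}\La^a_\eps(1)=-\bchi(a)$. This supremum is finite by \eqref{eq:lower} and Lemma \ref{lem:apriori}, both applied with $p=t=\theta=1$ and with $a\ka$ in place of $\ka$.

\subsection{Cases Sub-1, Crt-1, and Sup}

In these cases $h:=\alpha/\msf e=(\msf T\msf e^{2-\om})^{-1/4}\to0$. We have $\msf T\alpha^{2-\om}\ga_{\msf e/\alpha}(z)=h^{-2}\ga_1(hz)$ and $H/\beta=\ga_1(0)/(2h^2)$. Thus \eqref{eq:scale} reads $(H-\La^a_{\msf e}(\msf T))/\beta=\inf_{\cF}\mathcal E_h$, where
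\[
\mathcal E_h(f):=a\sS(f)+\iint f(x)^2U_h(x-y)f(y)^2\dd x\dd y,
\qquad U_h(z):=\frac{\ga_1(0)-\ga_1(hz)}{2h^2}.
\]
By \eqref{eq:fourier}, the matrix $\Sigma$ is positive definite, $\ga_1(z)<\ga_1(0)$ for $z\neq0$, and $\ga_1$ vanishes at infinity. These facts give the first of the two bounds
\begin{equation}\label{eq:U}
C^{-1}\min\{|z|^2,h^{-2}\}\leq U_h(z)\leq\tfrac14z^\top\Sigma z,
\end{equation}
and the second follows from \eqref{eq:fourier} and $1-\cos r\leq r^2/2$. Hence $0\leq\inf_{\cF}\mathcal E_h\leq\bchi(a)<\infty$.

For the matching lower bound, take any sequence $h_j\to0$, and choose $f_j\in\cF$ such that $\mathcal E_{h_j}(f_j)\leq\inf_{\cF}\mathcal E_{h_j}+1/j$. The $f_j$ are bounded in $H^1$. Since $f_j^2$ is a probability density, there is a point $y_j$ with $\int U_{h_j}(x-y_j)f_j(x)^2\dd x\leq\bchi(a)+1$. After translating $f_j$, we may assume that $y_j=0$. Then \eqref{eq:U} gives
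\[
\limsup_{j\to\infty}\int_{|x|>r}f_j(x)^2\dd x\leq Cr^{-2}\qquad\text{for every }r>0.
\]
By Rellich's theorem, a subsequence therefore converges to some $f\in\cF$ weakly in $H^1$, strongly in $L^2$, and almost everywhere. By Taylor's formula, $U_h(z)\to\frac14z^\top\Sigma z$ pointwise. Along the subsequence, Fatou's lemma and the weak lower semicontinuity of $\sS$ give
\[
\liminf_{j\to\infty}\mathcal E_{h_j}(f_j)\geq a\sS(f)+\mathcal Q(f)\geq\bchi(a).
\]
Since the sequence $(h_j)$ was arbitrary, $\inf_{\cF}\mathcal E_h\to\bchi(a)$ as $h\to0$. This completes the proof of Proposition \ref{prop:var}.\qed

\end{document}
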